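\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,hmargin=28mm,top=26mm,bottom=28mm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}

\title[Complete intersection singularities and contact varieties]{Complete Intersection Singularities and the Singular LeBrun--Salamon Conjecture}
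\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14M10, 14M17, 17B08, 53C26}
\keywords{contact varieties, symplectic singularities, local complete intersections, nilpotent cones, flag varieties}

\begin{document}
\begin{abstract}
We classify the projective contact varieties with local complete intersection singularities, in every dimension. The Fano ones are the adjoint varieties, the projectivized nilpotent cones, and one series of quotients of orthogonal adjoint varieties by an involution. This proves the singular form of the LeBrun--Salamon conjecture for local complete intersections.
\end{abstract}
\maketitle

\section{Introduction}

The twistor space of a compact positive quaternionic--K\"ahler manifold is a contact Fano manifold. The twistor spaces of Wolf spaces are the \emph{adjoint varieties}, that is, the projectivized minimal nilpotent orbits of simple Lie algebras. The LeBrun--Salamon conjecture \cite{LS} predicted that there are no others. It was proved in \cite{OpenAI} and by Hu, Liu and Wan \cite{HLW}, and every contact Fano manifold is now known to be an adjoint variety \cite{OpenAI,HLW2,Fu}. Together with \cite{KPSW,Demailly}, this classifies the smooth projective contact varieties.

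The other nilpotent orbits also give quaternionic--K\"ahler metrics \cite{Swann}, but their twistor spaces generally acquire singularities when compactified. Following \cite{Smiech}, a \emph{contact variety} is a normal variety $Y$ of dimension $2n+1$ with rational singularities, together with a line bundle $L$ and a form
\[
\theta\in H^0(Y_{\mathrm{reg}},\Omega^1_Y\otimes L)
\]
such that $\theta\wedge(d\theta)^n$ has no zero. We assume $n\ge1$ throughout. Then $K_Y^{-1}\simeq L^{\otimes(n+1)}$, and $Y$ has canonical singularities. The complement $Y^\times$ of the zero section in $L^{-1}$ is a symplectic variety in the sense of \cite{Beauville}; see \cite{NamExt}. The natural singular form of the LeBrun--Salamon conjecture is the following.

\begin{conjecture}\label{conj}
Let $(Y,L,\theta)$ be a projective contact variety with $L$ ample. Then $\Spec\bigoplus_kH^0(Y,L^k)$ is a finite cover of a nilpotent orbit closure in a semisimple Lie algebra.
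\end{conjecture}

Namikawa proved this when the section ring is generated in degree one \cite{NamOrbit}. He also proved that a singular homogeneous symplectic variety which is a complete intersection of homogeneous polynomials is a nilpotent cone \cite{NamCI}. Both theorems start from a hypothesis on the global sections of $L$. We make only a local hypothesis on the singularities of $Y$, and we do not assume that $L$ is ample.

We work over $\C$. The projective bundle $\Pp(E)$ parametrizes lines in $E$, and $Q^m$ is the smooth quadric of dimension $m$. We abbreviate ``local complete intersection'' to \emph{lci}. For a rational homogeneous space $F=G/P$, put
\[
X_F=\Spec H^0(T^*F,\OO).
\]
This is a cone with vertex $0$, and $T^*F\to X_F$ is a crepant resolution. For a complete flag variety $F=G/B$, it is the nilpotent cone of $\g$.

The examples arise as follows. Let $\psi:M\to S$ be a smooth morphism of connected projective manifolds with rational homogeneous fibres, where $\dim M\ge2$. Put
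\[
Y(M/S)=\Proj_S\bigoplus_{k\ge0}\psi_*\Sym^kT_M ,
\]
and write $Y(M)$ when $S$ is a point. A fibre $F$ satisfies $H^1(F,T_F)=0$ by \cite{Bott}, so $\psi$ is trivial over small analytic open sets $U\subset S$. Hence $T_M$ is relatively generated, and $\Pp(T^*M)\to Y(M/S)$ is a crepant birational morphism. The standard contact structure of $\Pp(T^*M)$ makes $Y(M/S)$ a contact variety, with
\begin{equation}\label{eq:model}
Y(M/S)^\times|_U\simeq(T^*U\times X_F)\setminus(U\times\{0\}).
\end{equation}

Our main result is the following classification.

\begin{theorem}\label{thm:main}
A projective contact variety is lci if and only if it is contact-isomorphic to one of the following:
\begin{enumerate}
\item[(i)] an adjoint variety;
\item[(ii)] $Y(Q^m)$ with $m\ge3$, which is the quotient of the adjoint variety of $\mathfrak{so}_{m+3}$ by a reflection of $\C^{m+3}$;
\item[(iii)] $Y(M/S)$, where the fibres of $M\to S$ are complete flag varieties.
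\end{enumerate}
\end{theorem}

In (iii), the base or the fibre may be a point. These two cases give the projectivized nilpotent cones and the manifolds $\Pp(T^*S)$, respectively.

\begin{corollary}\label{cor:fano}
An lci contact Fano variety is an adjoint variety, a variety $Y(Q^m)$, or the projectivized nilpotent cone of a semisimple Lie algebra. In particular, Conjecture~\ref{conj} holds when $Y$ is lci.
\end{corollary}

The proof has three steps. A twistor deformation shows that the lci property passes to a terminal crepant model, which must therefore be smooth. Mori theory and the recent solution of the Campana--Peternell conjecture by Jiang and Li \cite{JL} then present $Y$ as an adjoint variety or as $Y(M/S)$. Finally, we decide when $X_F$ is lci. At an lci point the virtual tangent space is a virtual representation of the stabilizer. We compute its character on a nearby semisimple orbit, and its Weyl symmetry determines $F$.

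\begin{remark}
We do not prove Conjecture~\ref{conj} for arbitrary singularities. The method gives no information on a singular variety that is already $\mathbb Q$-factorial and terminal. The smooth classification and the theorem of \cite{JL}, both recent preprints, are used as inputs. Sections~\ref{sec:res}, \ref{sec:char} and~\ref{sec:roots} are independent of them. Proposition~\ref{prop:vertex} is close to the results of \cite{NamCI} on nilpotent orbit closures. For an approach to complete intersection questions for such closures through jet schemes, see \cite{MY}.
\end{remark}

\section{Terminal models of complete intersections}\label{sec:res}

We use the twistor deformation attached to a relatively ample line bundle. It was constructed by Kaledin for symplectic resolutions and by Namikawa for terminal models.

\begin{theorem}[{\cite{Kaledin}, \cite[Theorem~19 and Proposition~24]{NamFlop}}]\label{thm:twistor}
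Let $\pi:X'\to X=\Spec R$ be a projective crepant birational morphism of symplectic varieties, with $X'$ terminal. There are a flat $t$-adically complete $\C[[t]]$-algebra $\mathcal R$ with $\mathcal R/t\mathcal R=R$, and a projective morphism
\[
\Pi:\XX'\longrightarrow\Spec\mathcal R
\]
of flat $\C[[t]]$-schemes extending $\pi$, with the following properties.
\begin{enumerate}
\item[(a)] The formal deformation of $X'$ defined by $\XX'$ is locally trivial as a flat deformation.
\item[(b)] The morphism $\Pi$ is an isomorphism over the generic point of $\Spec\C[[t]]$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:terminal}
In the situation of Theorem~\ref{thm:twistor}, if $X$ is lci, then $X'$ is smooth.
\end{lemma}
\begin{proof}
The ring $\mathcal R$ is Noetherian, and $t$ is a non-zero-divisor in its Jacobson radical. Since $\mathcal R/t\mathcal R$ is lci, the localizations of $\mathcal R$ at maximal ideals are complete intersections. The same then holds at all prime ideals. By (b), the generic fibre of $\XX'$ is lci.

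Fix a closed point $p\in X'$. Let $(A,\mathfrak m)$ be the completed local ring of $X'$ at $p$. By (a), there is an isomorphism of $\C[[t]]$-algebras
\[
\widehat\OO_{\XX',p}\simeq A[[t]].
\]
The quotient by $\mathfrak mA[[t]]$ defines a section $\Spec\C[[t]]\to\XX'$ through $p$. Let $I\subset\OO_{\XX',p}$ be its ideal. Each $\OO_{\XX',p}/I^k$ is finite over $\C[[t]]$, hence complete. Therefore
\[
\OO_{\XX',p}/I^k\simeq(A/\mathfrak m^k)\otimes_\C\C[[t]].
\]
It follows that the completed local ring of $\XX'$ at the generic point of the section is $A\,\widehat\otimes_\C\,\C((t))$. This ring is a complete intersection. Extending the coefficient field of a power series ring changes neither the height of an ideal nor its minimal number of generators. Thus $A$ is a complete intersection, and $X'$ is lci.

If the singular locus of an lci symplectic variety is nonempty, its codimension is at most three \cite[Proposition~1.4]{Beauville}. The singular locus of a terminal symplectic variety has codimension at least four \cite{NamNote}. Hence $X'$ is smooth.
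\end{proof}

\begin{proposition}\label{prop:resolution}
Let $(Y,L,\theta)$ be an lci projective contact variety. There is a projective crepant resolution $\mu:\widetilde Y\to Y$, and $\theta$ induces a contact structure on $\widetilde Y$ with contact line bundle $\mu^*L$.
\end{proposition}
\begin{proof}
Since $Y$ is canonical, there is a projective crepant birational morphism $\mu:\widetilde Y\to Y$ with $\widetilde Y$ terminal \cite[Corollary~1.4.3]{BCHM}. Put $\widetilde Y^\times=\widetilde Y\times_YY^\times$. The symplectic form of $Y^\times$ extends to a form $\omega$ on the smooth locus of $\widetilde Y^\times$. This form is nondegenerate because $\mu$ is crepant. Thus $\widetilde Y^\times\to Y^\times$ is a terminal crepant model of an lci symplectic variety. Lemma~\ref{lem:terminal}, applied over affine open subsets of $Y^\times$, shows that $\widetilde Y^\times$ is smooth. Hence so is $\widetilde Y$.

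The form $\omega$ has weight one for the fibrewise $\C^*$-action. Its contraction with the Euler field is therefore a contact form on $\widetilde Y$ with values in $\mu^*L$, and it extends $\theta$.
\end{proof}

\section{The contraction and its fibres}\label{sec:mori}

We first state the results on smooth varieties that we need. A \emph{contraction} is a surjective morphism with connected fibres between normal projective varieties.

\begin{theorem}[{\cite{KPSW,Demailly,OpenAI,HLW2}}]\label{thm:smooth}
Let $Z$ be a projective contact manifold. Then $K_Z$ is not nef. If $Z$ has Picard number one, it is an adjoint variety. Otherwise, let $Z\to M$ be the contraction of a $K_Z$-negative extremal ray. Then $M$ is smooth, and $Z$ is contact-isomorphic over $M$ to $\Pp(T^*M)$, with contact line bundle $\OO(1)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.4]{SW}}]\label{thm:SW}
Let $\psi:M\to S$ be a contraction of a projective manifold. If $-K_M$ is $\psi$-ample and $T_M$ is $\psi$-nef, then $\psi$ and $S$ are smooth.
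\end{theorem}

\begin{theorem}[{\cite[Theorem~37.1]{JL}}]\label{thm:CP}
Let $F$ be a rationally connected projective manifold such that $H^1(\Pp^1,f^*T_F)=0$ for every morphism $f:\Pp^1\to F$. Then $F$ is rational homogeneous.
\end{theorem}

\begin{proposition}\label{prop:structure}
Let $(Y,L,\theta)$ be an lci projective contact variety. Then $Y$ is an adjoint variety or is contact-isomorphic to some $Y(M/S)$. If $L$ is ample, $S$ can be taken to be a point.
\end{proposition}
\begin{proof}
Let $\mu:\widetilde Y\to Y$ be given by Proposition~\ref{prop:resolution}. If $\widetilde Y$ has Picard number one, then $\mu$ is an isomorphism and $Y$ is an adjoint variety. Assume that the Picard number is at least two.

Since $K_{\widetilde Y}=\mu^*K_Y$ is not nef, neither is $K_Y$. The contraction theorem gives a contraction $\varphi:Y\to S$, not an isomorphism, for which $L$ is $\varphi$-ample. When $L$ is ample we choose $S$ to be a point. The face of $\overline{NE}(\widetilde Y)$ contracted by $\varphi\mu$ contains a curve of positive $\mu^*L$-degree. It therefore contains a $K_{\widetilde Y}$-negative extremal ray. By Theorem~\ref{thm:smooth}, the contraction of this ray is
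\[
\rho:\widetilde Y=\Pp(T^*M)\longrightarrow M,\qquad \mu^*L=\OO(1).
\]
The rigidity lemma gives a contraction $\psi:M\to S$ with $\varphi\mu=\psi\rho$. As $\OO(1)$ is nef over $S$, the bundle $T_M$ is $\psi$-nef.

We check that $-K_M$ is $\psi$-ample. The divisor $-K_{\widetilde Y}$ is nef and big over $S$. By the relative cone theorem, $\overline{NE}(\widetilde Y/S)$ is generated by finitely many rational curves. Their images generate $\overline{NE}(M/S)$. Let $f:\Pp^1\to M$ be a nonconstant map into a fibre of $\psi$. The bundle $f^*T_M$ is nef and receives a nonzero map from $T_{\Pp^1}$, so its degree is at least two. Kleiman's criterion now gives the assertion.

By Theorem~\ref{thm:SW}, both $\psi$ and $S$ are smooth. A fibre $F$ of $\psi$ is Fano, hence rationally connected. For any $f:\Pp^1\to F$ there is an exact sequence
\[
0\longrightarrow f^*T_F\longrightarrow f^*T_M\longrightarrow\OO_{\Pp^1}^{\oplus\dim S}\longrightarrow0 .
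\]
Twisting by $\OO(-1)$ and using the nefness of $f^*T_M$, we obtain $H^1(f^*T_F(-1))=0$. Hence $H^1(f^*T_F)=0$, and $F$ is rational homogeneous by Theorem~\ref{thm:CP}.

Finally, $\mu_*\OO_{\widetilde Y}=\OO_Y$ gives $\varphi_*L^k=\psi_*\Sym^kT_M$ for $k\ge0$. Since $L$ is $\varphi$-ample, $Y\simeq Y(M/S)$. The contact structures agree, because both are induced by that of $\Pp(T^*M)$.
\end{proof}

\section{Virtual tangent characters}\label{sec:char}

\subsection{Deformation to a semisimple orbit}
Let $F=G/P$, where $G$ is connected semisimple and $P$ contains no simple factor of $G$. Choose a maximal torus and a Borel subgroup $T\subset B\subset P$. Write $\Phi$ for the root system and $W$ for the Weyl group. Let $H\supset T$ be the Levi subgroup of $P$, let $\Phi_0\subset\Phi$ be its root system, and let $\n$ be the nilradical of $\operatorname{Lie}P$. Then $T^*F=G\times^P\n$. The moment map has Stein factorization $T^*F\to X_F\to\g$.

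Choose $\lambda\in\operatorname{Lie}T$, real on the roots, with
\[
\Phi_0=\{\alpha\in\Phi:\alpha(\lambda)=0\}.
\]
Put
\[
\widetilde\XX=G\times^P(\C\lambda\oplus\n),\qquad
\XX=\Spec H^0(\widetilde\XX,\OO).
\]
The coefficient of $\lambda$ is a $G$-invariant function $t:\XX\to\A^1$.

\begin{lemma}\label{lem:family}
The scheme $\XX$ is an affine $G$-variety, flat over $\A^1$. Its fibre over $0$ is $X_F$. Over $\A^1\setminus\{0\}$, both $\widetilde\XX$ and $\XX$ are the trivial family with fibre $G/H$.
\end{lemma}
\begin{proof}
The natural map $\widetilde\XX\to\g\times\A^1$ is proper. Hence each $H^i(\widetilde\XX,\OO)$ is a finite graded module over $\C[\g\times\A^1]$. In particular, $\XX$ is an affine variety. It is flat over $\A^1$ because $t$ is nonconstant.

The canonical bundle of $T^*F$ is trivial, so Grauert--Riemenschneider vanishing gives $H^1(T^*F,\OO)=0$. Thus multiplication by $t$ is surjective on $H^1(\widetilde\XX,\OO)$, and this module vanishes by the graded Nakayama lemma. It follows that $H^0(\widetilde\XX,\OO)/(t)=H^0(T^*F,\OO)$.

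For $t\ne0$, the unipotent radical of $P$ acts simply transitively on $t\lambda+\n$. The open set $\{t\ne0\}\subset\widetilde\XX$ is therefore $G/H\times\C^*$. It is affine, so it maps isomorphically onto $\{t\ne0\}\subset\XX$.
\end{proof}

Fix a $G$-module $V$ and an equivariant closed embedding $\XX\subset V\times\A^1$ over $\A^1$. On the open lci locus of $\XX$, the normal sheaf $N$ is an equivariant vector bundle. For a point $y$ in this locus, put
\[
\tau(y)=[V]-[N_y].
\]
This is a virtual representation of the stabilizer $G_y$. It has three properties.
\begin{enumerate}
\item[(T1)] If $t(y)\ne0$, then $\tau(y)$ is the tangent representation of the fibre $G/H$ at $y$.
\item[(T2)] If a subtorus $T'\subset G$ fixes a connected subvariety of the lci locus pointwise, then $\tau(y)|_{T'}$ is constant on that subvariety.
\item[(T3)] Conjugation by $g\in G$ carries $\tau(y)$ to $\tau(gy)$.
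\end{enumerate}
Property (T1) is the normal sequence of a smooth fibre. Property (T2) holds because the weight spaces of $N$ form vector bundles on the subvariety, and (T3) follows from equivariance. Since $X_F$ is a Cartier divisor in $\XX$, every lci point of $X_F$ is an lci point of $\XX$.

\subsection{The vertex}

\begin{proposition}\label{prop:vertex}
The cone $X_F$ is lci at its vertex if and only if $F$ is a complete flag variety.
\end{proposition}
\begin{proof}
The nilpotent cone is a normal complete intersection \cite{Kostant}, which proves one implication.

Suppose that $X_F$ is lci at $0$. The image in $\XX$ of the curve $t\mapsto[1,t\lambda]$ lies in the lci locus and is fixed pointwise by $T$. It passes through the vertex at $t=0$. By (T1) and (T2),
\[
\tau(0)|_T=[\g/\h]|_T .
\]
The vertex is fixed by $G$, so this character is $W$-invariant. Hence $\Phi_0$ is $W$-stable. The $W$-orbit of a root spans the same space as its irreducible component. If $\Phi_0$ were nonempty, $\lambda$ would therefore vanish on a whole component of $\Phi$, and $P$ would contain a simple factor. Thus $\Phi_0=\varnothing$ and $P=B$.
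\end{proof}

\subsection{The minimal orbit}
Assume now that $G$ is simple. In a simply laced root system all roots are called long. For a root $\delta$, let $e_\delta$ be a root vector and $s_\delta$ the reflection. If $\delta$ is long and $\delta\notin\Phi_0$, let $R_\delta$ be the multiset of orthogonal projections of the roots of $\Phi_0$ to the hyperplane $\delta^\perp$.

\begin{proposition}\label{prop:minimal}
Suppose that $X_F\setminus\{0\}$ is lci. Let $\delta,\delta'\notin\Phi_0$ be long roots, and let $w\in W$ satisfy $w\delta=\delta'$. Then
\begin{equation}\label{eq:symmetry}
wR_\delta=R_{\delta'}.
\end{equation}
\end{proposition}
\begin{proof}
We first show that each long root vector has exactly one preimage in $X_F$. These vectors are all conjugate, so it suffices to treat a highest root vector $e\in\n$. The fibre of $T^*F\to\g$ over $e$ is
\[
\{gP\in F:\ e\in\operatorname{Ad}(g)\n\}.
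\]
It is closed in $F$, and it is $B$-stable because $B$ preserves $\C e$. Each of its connected components contains a $B$-fixed point, and $F$ has only one such point. The fibre is therefore connected, and it maps to a single point of $X_F$. Write $x_\delta\ne0$ for the point over $e_\delta$.

We have $R_{-\delta}=R_\delta$, and $s_\delta$ acts trivially on $\delta^\perp$. After changing signs and, if necessary, replacing $w$ by $ws_\delta$, we may assume that $e_\delta,e_{\delta'}\in\n$. Let $T_\delta$ be the identity component of $\ker\delta\subset T$. The curve
\[
t\longmapsto[1,t\lambda+e_\delta]
\]
is fixed pointwise by $T_\delta$. Its image in $\XX$ lies in the lci locus and passes through $x_\delta$ at $t=0$. For $t\ne0$ we have $\delta(t\lambda)\ne0$, so an element of the root subgroup of $\delta$ carries $[1,t\lambda]$ to $[1,t\lambda+e_\delta]$. That subgroup commutes with $T_\delta$. Properties (T1)--(T3) give
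\[
\tau(x_\delta)|_{T_\delta}=[\g/\h]|_{T_\delta},
\]
and the same formula holds for $\delta'$.

Choose a representative of $w$ in the normalizer of $T$ which carries $e_\delta$ to $e_{\delta'}$. It carries $x_\delta$ to $x_{\delta'}$ and $T_\delta$ to $T_{\delta'}$. By (T3), it carries $[\g/\h]|_{T_\delta}$ to $[\g/\h]|_{T_{\delta'}}$. The character of $\g$ is $W$-invariant, so the same holds with $\h$ in place of $\g/\h$. Restriction of weights to $T_\delta$ is identified with orthogonal projection to $\delta^\perp$. Removing the zero weights of $\operatorname{Lie}T$ gives \eqref{eq:symmetry}.
\end{proof}

\section{The admissible Levi subsystems}\label{sec:roots}

In this section $G$ is simple and \eqref{eq:symmetry} is assumed to hold. For a long root $\delta$, put $\Psi_\delta=\Phi\cap\delta^\perp$, and let $W_\delta$ be the Weyl group of $\Psi_\delta$.

\begin{lemma}\label{lem:roots}
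Let $\delta\notin\Phi_0$ be a long root.
\begin{enumerate}
\item[(a)] The set $\Phi_0\cup s_\delta\Phi_0$ is $W_\delta$-stable.
\item[(b)] The set $\Phi_0\cap\Psi_\delta$ is a union of irreducible components of $\Psi_\delta$.
\item[(c)] The cardinality of $\Phi_0\cap\Psi_\delta$ does not depend on $\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize $|\delta|^2=2$. A root $\alpha\ne\pm\delta$ has $(\alpha,\delta)\in\{0,\pm1\}$ and $|\alpha|^2\in\{2,1,\tfrac23\}$. Its projection $\bar\alpha$ satisfies
\[
|\bar\alpha|^2=|\alpha|^2-\tfrac12(\alpha,\delta)^2 .
\]
The six possible values are distinct, so $|\bar\alpha|$ determines $|(\alpha,\delta)|$. Since $W$ is transitive on long roots, \eqref{eq:symmetry} gives (c).

It also follows that two such roots with the same projection are equal or are exchanged by $s_\delta$. Applying \eqref{eq:symmetry} with $\delta'=\delta$ gives (a). Intersecting with $\delta^\perp$, we find that $\Phi_0\cap\Psi_\delta$ is $W_\delta$-stable. If this set meets a component of $\Psi_\delta$, it contains a spanning subset of that component. Then $\lambda$ vanishes on the component, which proves (b).
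\end{proof}

\begin{proposition}\label{prop:levi}
If $\Phi_0\ne\varnothing$, then $F$ is a projective space or a quadric.
\end{proposition}
\begin{proof}
In the classical types we use the standard coordinates $\varepsilon_i$, and write $\lambda_i=\varepsilon_i(\lambda)$.

\smallskip
\emph{Type $A_{r-1}$.} The indices $1,\dots,r$ are partitioned into blocks according to the value of $\lambda_i$. Choose $i$ in a block with at least two elements, choose $j$ in another block, and put $\delta=\varepsilon_i-\varepsilon_j$. The roots $\varepsilon_i-\varepsilon_k$ with $k\ne i,j$ form one $W_\delta$-orbit. Such a root lies in $\Phi_0\cup s_\delta\Phi_0$ exactly when $\lambda_k\in\{\lambda_i,\lambda_j\}$. This holds for some $k$, hence for all $k$ by Lemma~\ref{lem:roots}(a). Thus there are two blocks. By (b), the numbers $\lambda_k$ with $k\ne i,j$ are all equal or pairwise distinct. The block sizes are therefore $(r-1,1)$ or $(2,2)$, and $F$ is $\Pp^{r-1}$ or $Q^4$.

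\smallskip
In the remaining classical types we may arrange that $\lambda_1\ge\dots\ge\lambda_r\ge0$ and $\lambda_1>0$. This uses the Weyl group and, in type $D$, a diagram automorphism. The Levi subgroups that we shall find belong to maximal parabolic subgroups, so they determine $F$ up to isomorphism. In type $B_2=C_2$ the parabolic is maximal, and $F$ is $\Pp^3$ or $Q^3$.

\smallskip
\emph{Type $C_r$, $r\ge3$.} If $\lambda_i\ne0$, take $\delta=2\varepsilon_i$. The system $\Psi_\delta$ is irreducible, so it is contained in $\Phi_0$ or disjoint from it. If it is contained in $\Phi_0$ for some $i$, then only one coordinate of $\lambda$ is nonzero, and $F=\Pp^{2r-1}$. Otherwise every root of $\Phi_0$ involves every index $i$ with $\lambda_i\ne0$. In that case $2\varepsilon_r\notin\Phi_0$, so all $\lambda_i$ are nonzero. This is impossible, since no root involves three indices.

\smallskip
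\emph{Types $B_r$, $r\ge3$, and $D_r$, $r\ge4$.} For $j\ne1$, the long root $\delta=\varepsilon_1+\varepsilon_j$ is not in $\Phi_0$. The roots
\begin{equation}\label{eq:orbit}
\varepsilon_1\pm\varepsilon_k,\qquad\varepsilon_j\pm\varepsilon_k\qquad(k\ne1,j)
\end{equation}
form one $W_\delta$-orbit. Suppose first that this orbit meets $\Phi_0$ for some $j$. By (a), it is contained in $\Phi_0\cup s_\delta\Phi_0$. Since $\varepsilon_1+\varepsilon_k\notin\Phi_0$, we get
\[
s_\delta(\varepsilon_1+\varepsilon_k)=\varepsilon_k-\varepsilon_j\in\Phi_0
\]
for all $k\ne1,j$. Hence $\lambda_2=\dots=\lambda_r=c$. The same argument for $\varepsilon_j+\varepsilon_k$ gives $c=0$ or $c=\lambda_1$. If $c=0$, then $F$ is a quadric.

Suppose $c=\lambda_1$. In types $B_r$ with $r\ge4$ and $D_r$ with $r\ge5$, the roots $\varepsilon_3\pm\varepsilon_4$ lie in the same component of $\Psi_{\varepsilon_1+\varepsilon_2}$. Exactly one of them belongs to $\Phi_0$, contrary to (b). This leaves $B_3$ and $D_4$, where $F=Q^6$.

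Suppose next that \eqref{eq:orbit} is disjoint from $\Phi_0$ for every $j$. Then $\Phi_0$ has no long root. Thus the type is $B_r$ and $\Phi_0=\{\pm\varepsilon_r\}$. This set is orthogonal to $\varepsilon_1+\varepsilon_2$ but not to $\varepsilon_1+\varepsilon_r$, contrary to (c).

\smallskip
\emph{Type $G_2$.} Here $\Phi_0=\{\pm\alpha\}$. If $\alpha$ is long, then $F=Q^5$. If $\alpha$ is short, no long root lies in $\Phi_0$, and $\alpha$ is orthogonal to some long roots but not to all. This contradicts (c).

\smallskip
\emph{Types $E_6,E_7,E_8,F_4$.} For a long root $\delta$, the system $\Psi_\delta$ has type $A_5,D_6,E_7,C_3$, respectively. It is irreducible and spans $\delta^\perp$. By (b),
\begin{equation}\label{eq:exc}
\delta\notin\Phi_0,\quad\Phi_0\cap\Psi_\delta\ne\varnothing
\quad\Longrightarrow\quad\Phi_0=\Psi_\delta .
\end{equation}
For any root $\alpha$, the long roots orthogonal to $\alpha$ span $\alpha^\perp$. In type $E$ they form $\Psi_\alpha$. In type $F_4$ they form a system $3A_1$ if $\alpha$ is long, and $A_3$ if $\alpha$ is short.

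Take $\alpha\in\Phi_0$. Since $\lambda\ne0$, some long root $\delta$ orthogonal to $\alpha$ lies outside $\Phi_0$. By \eqref{eq:exc}, $\Phi_0=\Psi_\delta$. Now choose $\beta\in\Psi_\delta$, taking it short in type $F_4$. The long roots orthogonal to $\beta$ form an irreducible system of rank at least three containing $\delta$. This system contains a root $\delta'\ne\pm\delta$ not orthogonal to $\delta$. Then $\delta'\notin\Phi_0$ and $\beta\in\Phi_0\cap\Psi_{\delta'}$. By \eqref{eq:exc} again, $\Psi_{\delta'}=\Psi_\delta$. This forces $\delta'=\pm\delta$, a contradiction.
\end{proof}

\section{The quadric series and the classification}\label{sec:class}

The description of the quadric series is one of the shared orbit pairs of Brylinski and Kostant \cite{BK}. We include the short verification.

\begin{lemma}\label{lem:quadric}
For $m\ge3$, the cone $X_{Q^m}$ is the quotient of the minimal nilpotent orbit closure of $\mathfrak{so}_{m+3}$ by a reflection. Away from the vertex, its singularities are transversally of type $A_1$.
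\end{lemma}
\begin{proof}
Write $\C^{m+3}=E\oplus\C e$, where $e$ is a unit vector orthogonal to $E$. The minimal orbit closure $Z\subset\bigwedge^2\C^{m+3}$ consists of $0$ and the bivectors of isotropic planes. It is normal of dimension $2m$ and smooth away from $0$. An element of $Z$ either lies in $\bigwedge^2E$ or has the form
\[
v\wedge(u+e),\qquad u,v\in E,\quad v\ne0,\quad(v,v)=(v,u)=0,\quad(u,u)=-1 .
\]
In the second case its projection to $\bigwedge^2E$ is $v\wedge u\ne0$. The projection is thus finite on $Z$. The bivector $v\wedge u$ determines $v$ up to sign, so the general fibre is an orbit of the reflection $\iota:e\mapsto-e$. Hence $Z/\iota$ is the normalization of the image.

This image is the closure of the set of bivectors $v\wedge u$ with $v$ isotropic and $u\perp v$. It is therefore the image of the moment map of $T^*Q^m$. The moment map is birational onto it, since for a general such bivector $\C v$ is the radical of the plane spanned by $v$ and $u$. Thus $X_{Q^m}=Z/\iota$.

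The fixed locus of $\iota$ in $Z\setminus\{0\}$ is the minimal orbit of $\mathfrak{so}(E)$, which has codimension two. Linearizing $\iota$ along it gives the local model $\C^{2m-2}\times(\C^2/\pm1)$.
\end{proof}

\begin{proposition}\label{prop:punctured}
Let $F$ be rational homogeneous. Then $X_F\setminus\{0\}$ is lci if and only if $F$ is a complete flag variety, a projective space, or a quadric.
\end{proposition}
\begin{proof}
The nilpotent cone is a complete intersection. The cone $X_{\Pp^m}$ is the minimal orbit closure of $\mathfrak{sl}_{m+1}$, which is smooth away from $0$. Lemma~\ref{lem:quadric} treats $Q^m$ for $m\ge3$, while $Q^1$ and $Q^2$ are complete flag varieties.

Conversely, suppose that $X_F\setminus\{0\}$ is lci. If $G$ is simple, Propositions~\ref{prop:minimal} and~\ref{prop:levi} give the assertion. Otherwise $F=F_1\times F_2$ with both factors of positive dimension, and $X_F=X_{F_1}\times X_{F_2}$. Consider a point $(0,x_2)$ with $x_2\ne0$ smooth. The lci property at this point shows that $X_{F_1}$ is lci at its vertex. The same holds for $X_{F_2}$. By Proposition~\ref{prop:vertex}, both factors are complete flag varieties, and so is $F$.
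\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The varieties in (i) are smooth, and those in (ii) are lci by Lemma~\ref{lem:quadric}. Those in (iii) are lci by \eqref{eq:model}, since the nilpotent cone is a complete intersection.

Conversely, let $Y$ be an lci projective contact variety which is not an adjoint variety. By Proposition~\ref{prop:structure}, $Y\simeq Y(M/S)$, with rational homogeneous fibre $F$. Suppose that $\dim S>0$. The model \eqref{eq:model} then contains points $(\xi,0)$, where $\xi$ is a nonzero covector on $U$. Hence $X_F$ is lci at its vertex, and Proposition~\ref{prop:vertex} puts $Y$ in case (iii).

If $S$ is a point, then $Y^\times=X_F\setminus\{0\}$, and Proposition~\ref{prop:punctured} applies. A complete flag variety gives case (iii), and a quadric of dimension at least three gives case (ii). A projective space gives $\Pp(T^*\Pp^{n+1})$, which is the adjoint variety of $\mathfrak{sl}_{n+2}$ and has been excluded.
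\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
When $L$ is ample, Proposition~\ref{prop:structure} allows us to take $S$ to be a point in the preceding proof. This gives the stated list. The corresponding cones are the minimal nilpotent orbit closures, the normalized orbit closures $X_{Q^m}$ of Lemma~\ref{lem:quadric}, and the nilpotent cones. Each satisfies the conclusion of Conjecture~\ref{conj}.
\end{proof}

\end{document}
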